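\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fp}{(-\Delta_p)^s}
\newcommand{\V}{V^{s,p}(\Omega|\R^n)}
\newcommand{\Vz}{V^{s,p}_0(\Omega|\R^n)}

\title[A short proof of the global boundary Harnack inequality]{A short proof of the global boundary Harnack inequality for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
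Ataei's global boundary Harnack inequality for the fractional $p$-Laplacian is derived directly from the weak formulation, without viscosity solutions or regularity theory. Short proofs of the accompanying Hopf lemma and of the isolation of the first $(s,p)$-eigenvalue are also given. The Harnack inequality and the isolation are obtained in every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the work of Ataei \cite{A} on the boundary behavior of solutions to fractional $p$-Laplacian equations. Our main purpose is an elementary proof of its global boundary Harnack inequality, Theorem \ref{thm:harnack} below. We also treat the two results that accompany it.

We start with Hopf's lemma. Fix $p>1$, $0<s<1$, and a non-empty bounded open set $\Omega\subset\R^n$. With $J(t):=|t|^{p-2}t$, the operator is
\[
\fp u(x)=2\lim_{r\to0}\int_{\R^n\setminus B(x,r)}\frac{J(u(x)-u(y))}{|x-y|^{n+ps}}\dd y .
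\]
The notation $K\Subset\Omega$ means that $K$ is measurable and $\overline K\subset\Omega$. Function spaces and notions of solutions are recalled in Section \ref{sec:prelim}. Let $u_{\tor}\in C(\R^n)$ be any function which vanishes outside $\Omega$ and satisfies $\fp u_{\tor}\le1$ in $\Omega$ in the viscosity sense. The case considered in \cite{A} is the torsion function of a Wiener regular set.

\begin{lem}\label{lem:hopf}
Let $K\Subset\Omega$ and $f\in C(\Omega)$. Suppose that $u\in L^{p-1}_{ps}(\R^n)\cap C(\overline\Omega)$ is non-negative and $\fp u\ge f$ in $\Omega$ in the viscosity sense. At every zero $x_0\in\overline\Omega$ of $u$, assume that
\begin{align}
f(x_0)&>-2\int_{\R^n}\frac{u^{p-1}(y)}{|x_0-y|^{n+ps}}\dd y &&\text{if }x_0\in\Omega,\label{eq:hopf1}\\
\liminf_{\Omega\ni x\to x_0}f(x)&\ge-2\int_{K}\frac{u^{p-1}(y)}{|x_0-y|^{n+ps}}\dd y &&\text{if }x_0\in\partial\Omega.\label{eq:hopf2}
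\end{align}
Then $u>0$ and $u\ge Cu_{\tor}$ in $\Omega$, for some $C>0$.
\end{lem}

This is \cite[Lem.~1.1]{A}, with continuity required only on $\overline\Omega$. There, \eqref{eq:hopf2} is printed with an upper limit. The proof in \cite{A} uses the bound along every sequence, which amounts to \eqref{eq:hopf2}, and Remark \ref{rem:limsup} shows that an upper limit would not suffice.

The main theorem is the global boundary Harnack inequality.

\begin{thm}\label{thm:harnack}
Let $K\Subset\Omega$, $B,D>0$, and $M\ge0$. Let $u,v\in C(\overline\Omega)\cap\V$ be positive in $\Omega$, with
\[
0\le\tfrac1B\,v\le u\le Bv\le M\quad\text{in }\R^n\setminus\Omega .
\]
Suppose that both $w=u$ and $w=v$ satisfy
\begin{equation}\label{eq:main}
-2(\diam\Omega)^{-(n+ps)}\int_K w^{p-1}\dd y\le\fp w\le1\quad\text{in }\Omega
\end{equation}
in the locally weak sense. Suppose also that either $u(x_0),v(x_0)\ge D$ for a given $x_0\in\Omega$, or $\|u\|_{L^q(\Omega)},\|v\|_{L^q(\Omega)}\ge D$ for a given $1\le q<\infty$. Then
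\[
C^{-1}\le\frac uv\le C\quad\text{in }\Omega,
\]
where $C$ depends only on $\Omega,K,n,s,p,B,D,M$, and $x_0$ or $q$.
\end{thm}

This contains \cite[Thm.~1.3]{A}, where the values of $u,v$ on $\R^n\setminus\Omega$ are called $g_u,g_v$. As in that paper, they are compared pointwise, also on $\partial\Omega$. The theorem in \cite{A} further assumes that $\Omega$ is Wiener regular, that $u,v$ are continuous near $\overline\Omega$, and that the normalization is made in $\Omega\setminus K$. For linear boundary Harnack inequalities, see \cite{B,RS,AT}. Nystr\"om \cite{N} has recently proved a local, scale-invariant inequality for fractional $p$-harmonic functions in Reifenberg flat domains when $2\le p<2/(1-s)$. Neither his result nor Theorem \ref{thm:harnack} contains the other, and for $p\ne2$ we know of no earlier proof of the global inequality besides the one in \cite{A}.

The third result concerns, for $1<q\le p$, the first eigenvalue
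\[
\Lambda_{p,q}:=\inf\biggl\{\iint_{\R^n\times\R^n}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{n+ps}}\dd x\dd y:\ \varphi\in C_0^\infty(\Omega),\ \|\varphi\|_{L^q(\Omega)}=1\biggr\}
\]
of the problem
\begin{equation}\label{eq:eigen}
\fp u=\lambda|u|^{q-2}u\ \text{ weakly in }\Omega,\qquad u\in\Vz,\quad\|u\|_{L^q(\Omega)}=1 .
\end{equation}

\begin{thm}\label{thm:isolation}
Let $1<q\le p$. There is no sequence of solutions $(\lambda_i,u_i)$ of \eqref{eq:eigen} with $\lambda_i>\Lambda_{p,q}$ and $\lambda_i\to\Lambda_{p,q}$.
\end{thm}

This was known for $q=p$ \cite{LL,BP}, for $p=2$ in $C^{1,1}$ sets \cite{FL}, and in Wiener regular sets, see \cite{AT} for $p=2$ and \cite[Thm.~1.5]{A} for all $p$. Here nothing is assumed about $\partial\Omega$.

The proof of Theorem \ref{thm:harnack} in \cite{A} takes a sequence of counterexamples and extracts a limit by $L^\infty$ and interior H\"older estimates. It then passes from weak to viscosity solutions, proves stability and a strong maximum principle for the limit, and doubles the variables. We replace all of this by Lemma \ref{lem:key}. To prove it, we test two inequalities with $(w_1-w_2)_+$ and keep the interaction between $\{w_1>w_2\}$ and its complement. Three applications of the lemma give an upper bound for $u$ and $v$, a lower bound for $\int_\Omega v^{p-1}$, and the inequality $\epsilon u\le v$. No theorem about the fractional $p$-Laplacian is quoted in this proof.

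The ingredients have precedents. The test function is that of the comparison principle of Lindgren and Lindqvist \cite[Lem.~9]{LL}. An interaction term of the same kind is exploited in nonlocal De Giorgi theory \cite{CCV,C}. That the interior mass of a supersolution outweighs a small multiple of a subsolution is the idea behind \cite{GS,AT,A}. Our lower bound for $\int_\Omega v^{p-1}$ is a variational form of Silvestre's bump function argument \cite{S}; see also \cite[Sec.~5]{IMS}. Lemma \ref{lem:hopf} is a statement about viscosity solutions, and for it we only shorten the doubling argument of \cite{A}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:harnack} contains the proofs of Lemma \ref{lem:hopf} and Theorem \ref{thm:harnack}, and Section \ref{sec:eigen} that of Theorem \ref{thm:isolation}. The three proofs are independent.

\section{Preliminaries}\label{sec:prelim}

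From now on, $N:=n+ps$, $R:=\diam\Omega$, and $t_\pm:=\max\{\pm t,0\}$. Note that $J$ is odd, continuous, and strictly increasing.

\subsection{Spaces}
We write
\[
\E(u,\phi):=\iint_{\R^n\times\R^n}\frac{J(u(x)-u(y))\,(\phi(x)-\phi(y))}{|x-y|^N}\dd x\dd y,\qquad[u]^p:=\E(u,u).
\]
A measurable function $u:\R^n\to\R$ lies in $L^{p-1}_{ps}(\R^n)$ if $|u|^{p-1}/(1+|x|^N)$ is integrable. It lies in $\V$ if
\[
\int_\Omega|u|^p\dd x+\iint_{\Omega\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^N}\dd x\dd y<\infty .
\]
The completion of $C_0^\infty(\Omega)$ with respect to $[\,\cdot\,]$ is $\Vz$. The last two spaces are stable under $u\mapsto u_\pm$.

\subsection{Fractional Sobolev embedding}
The embedding of $\Vz$ in $L^p(\Omega)$ is compact, and there are $\ell>p$ and $C>0$ such that
\begin{equation}\label{eq:sobolev}
\|h\|_{L^\ell(\Omega)}\le C[h]\quad\text{for all }h\in\Vz .
\end{equation}
See \cite[Secs.~6--8]{DPV}, applied in a ball containing $\Omega$. These facts are needed only in Section \ref{sec:eigen}.

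\subsection{Notions of solutions}

\begin{defn}
Let $u\in\V$ and $f\in L^{p/(p-1)}(\Omega)$. Then $\fp u\le f$ in $\Omega$ in the \emph{locally weak sense} if $\E(u,\phi)\le\int_\Omega f\phi\dd x$ for all non-negative $\phi\in C_0^\infty(\Omega)$. The reverse inequality and the equation are defined accordingly.
\end{defn}

We may test with any non-negative $\phi\in\V$ that vanishes outside a compact subset of $\Omega$. Indeed, such a $\phi$ lies in $W^{s,p}(\R^n)$, its mollifications converge to it in that space, and both sides pass to the limit by H\"older's inequality. By density, \eqref{eq:eigen} may be tested with any $\phi\in\Vz$. In particular, its solutions satisfy $\lambda=[u]^p\ge\Lambda_{p,q}>0$.

Viscosity solutions occur only in Lemma \ref{lem:hopf}, and are defined as in \cite{KKL,A}. For $u\in L^{p-1}_{ps}(\R^n)\cap C(\Omega)$, the inequality $\fp u\ge f$ means the following. If an admissible $C^2$ function $\varphi$ touches $u$ strictly from below at $x$ in a ball $B(x,r)\Subset\Omega$, then the function $\varphi_r$, equal to $\varphi$ in the ball and to $u$ elsewhere, satisfies $\fp\varphi_r(x)\ge f(x)$. Subsolutions are defined by changing signs.

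Fix $\beta>\max\{2,ps/(p-1)\}$. All we need to know about admissibility is that it holds if $\nabla\varphi(x)\ne0$, or if $\varphi=c_1+c_2|\cdot-x|^\beta$ with $c_2\neq0$. In both cases the principal value over $B(x,r)$ exists and tends to zero with $r$ \cite[Lem.~3.6 and 3.7]{KKL}. Consequently, if $\fp u\ge f$ and $u+j|\cdot-\xi|^\beta$ has a minimum at $x\in\Omega$ for some $j>0$ and $\xi\in\R^n$, then
\begin{equation}\label{eq:visc}
\liminf_{r\to0}\ 2\int_{\R^n\setminus B(x,r)}\frac{J(u(x)-u(y))}{|x-y|^N}\dd y\ge f(x).
\end{equation}
To see this, take $\varphi=c-j|\cdot-\xi|^\beta-|\cdot-x|^\beta$, with $c$ chosen so that $\varphi(x)=u(x)$.

\section{Hopf's lemma and the global boundary Harnack inequality}\label{sec:harnack}

\begin{proof}[Proof of Lemma \ref{lem:hopf}]
If $u(x_0)=0$ at some $x_0\in\Omega$, then \eqref{eq:visc} with $x=\xi=x_0$ contradicts \eqref{eq:hopf1}. So $u>0$ in $\Omega$.

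Put $w_i:=u_{\tor}/i$, and suppose that $m_i:=\max_{\overline\Omega}(w_i-u)>0$ for every $i\in\mathbb N$. As $w_i$ is bounded and uniformly continuous, there is $j_i>0$ such that $w_i(x)-w_i(y)-j_i|x-y|^\beta<m_i$ for all $x,y\in\R^n$. Hence
\[
\Phi_i(x,y):=w_i(x)-u(y)-j_i|x-y|^\beta
\]
is less than $m_i$ when $y\notin\Omega$. On $\R^n\times\overline\Omega$ it attains a maximum, which is at least $m_i$. Thus $\Phi_i$ has a global maximum point $(x_i,y_i)$ with $y_i\in\Omega$. From $w_i(x_i)>u(y_i)>0$ we get $x_i\in\Omega$ and $u(y_i)\to0$. Along a subsequence, $y_i\to x_0$, where $u(x_0)=0$ and therefore $x_0\in\partial\Omega$.

The inequality $\Phi_i(y+x_i-y_i,y)\le\Phi_i(x_i,y_i)$ shows that
\[
G_i(y):=J\bigl(w_i(x_i)-w_i(y+x_i-y_i)\bigr)-J\bigl(u(y_i)-u(y)\bigr)\ge0\quad\text{for all }y\in\R^n.
\]
Apply \eqref{eq:visc} to $u$ at $y_i$ and to $-w_i$ at $x_i$, and add. By monotone convergence,
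\[
2\int_{\R^n}\frac{G_i(y)}{|y_i-y|^N}\dd y\le i^{1-p}-f(y_i).
\]
Since $G_i\to u^{p-1}$ pointwise, Fatou's lemma and \eqref{eq:hopf2} give
\[
\int_{\R^n}\frac{u^{p-1}(y)}{|x_0-y|^N}\dd y\le\int_K\frac{u^{p-1}(y)}{|x_0-y|^N}\dd y<\infty .
\]
This is impossible, because $u>0$ on the non-empty open set $\Omega\setminus\overline K$.
\end{proof}

\begin{rem}\label{rem:limsup}
The lemma fails with an upper limit in \eqref{eq:hopf2}. Take $p=2$ and $\Omega=(-1,1)$, with torsion function $u_{\tor}=c(1-x^2)_+^s$. Let $\chi:\Omega\to(0,1]$ be smooth, with $\inf\chi=0$ and with $\chi=1$ at points accumulating at both endpoints. Put $u:=\chi u_{\tor}$, extended by zero. Then $f:=(-\Delta_2)^su$ is continuous in $\Omega$. Wherever $\chi=1$, the function $u$ touches $u_{\tor}$ from below, so $f\ge1$ there. However, $\inf_\Omega u/u_{\tor}=0$.
\end{rem}

We turn to Theorem \ref{thm:harnack}. For the rest of this section, differential inequalities are meant in the locally weak sense. The main tool is the following.

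\begin{lem}\label{lem:key}
Let $w_1,w_2\in\V$ satisfy $\fp w_1\le a$ and $\fp w_2\ge-b$ in $\Omega$, where $a,b$ are constants. Suppose that $A:=\{w_1>w_2\}\Subset\Omega$ and $|A|>0$. Then
\[
G(x,y):=J(w_1(x)-w_1(y))-J(w_2(x)-w_2(y))
\]
is positive on $A\times(\R^n\setminus A)$, and there is a point $x\in A$ with
\begin{equation}\label{eq:key}
2\int_{\R^n\setminus A}\frac{G(x,y)}{|x-y|^N}\dd y\le a+b .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi:=(w_1-w_2)_+$. Since $J$ is strictly increasing, $G(x,y)$ has the sign of $(w_1-w_2)(x)-(w_1-w_2)(y)$. This proves the first claim and shows that $G(x,y)(\phi(x)-\phi(y))\ge0$ everywhere. Test both inequalities with $\phi$, and keep only the pairs $(x,y)$ with exactly one point in $A$:
\[
(a+b)\int_A\phi\dd x\ge\E(w_1,\phi)-\E(w_2,\phi)\ge\int_A\phi(x)\biggl(2\int_{\R^n\setminus A}\frac{G(x,y)}{|x-y|^N}\dd y\biggr)\dd x .
\]
As $\phi>0$ on $A$, \eqref{eq:key} cannot fail at every $x\in A$.
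\end{proof}

For the normalization at a point, we also need a bump function which is a subsolution. We obtain it by minimization, which avoids any computation with the operator.

\begin{lem}\label{lem:bump}
Let $x_0\in\R^n$ and $r>0$. There are a function $\tau:\R^n\to[0,1]$ in $W^{s,p}(\R^n)$ and a constant $a_0=a_0(n,s,p,r)>0$ such that $\tau=0$ outside $B(x_0,2r)$, the essential supremum of $\tau$ on every ball centered at $x_0$ is $1$, and $\fp\tau\le a_0$ in $\Omega$.
\end{lem}

\begin{proof}
By the direct method, the convex functional $F(h):=\frac1p[h]^p-\int_{\R^n}h\dd x$ has a minimizer $h$ among the functions in $W^{s,p}(\R^n)$ with $0\le h\le1_{B(0,r)}$. Since $p>1$, $F$ is negative on small multiples of a smooth bump, so $S:=\|h\|_{L^\infty}>0$. For $0\le\phi\in C_0^\infty(\R^n)$ and $t>0$, the function $(h-t\phi)_+$ is a competitor, and hence
\[
F(h)\le F((h-t\phi)_+)\le F(h-t\phi).
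\]
Differentiation at $t=0$ gives $\E(h,\phi)\le\int\phi\dd x$. By compactness of $\overline{B(0,r)}$, this set contains a point $z$ such that $h$ has essential supremum $S$ on every ball centered at $z$. Choose a representative with $0\le h\le S\,1_{B(0,r)}$ everywhere, and take $\tau:=h(\cdot-x_0+z)/S$ and $a_0:=S^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By the \emph{data} we mean the quantities on which $C$ is allowed to depend.

\smallskip
\emph{Step 1: $u,v\le L$ in $\R^n$, where $L$ depends only on the data.}
Outside $\Omega$ we have $u\le M$, and also $v\le M$ because $v^2=(v/B)(Bv)$. Define $L>M$ by
\[
(L-M)^{p-1}\int_{|z|>R}|z|^{-N}\dd z=1 .
\]
By continuity on $\overline\Omega$, the set $A=\{v>L\}$ is open and $A\Subset\Omega$. If it is non-empty, apply Lemma \ref{lem:key} with $w_1=v$, $w_2=L$, $a=1$, and $b=0$. Every $y$ with $|x-y|>R$ lies outside $\Omega$, so that $G(x,y)\ge(L-M)^{p-1}$. Then \eqref{eq:key} gives $2\le1$. Hence $v\le L$, and likewise $u\le L$.

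\smallskip
\emph{Step 2: $\int_\Omega v^{p-1}\dd y\ge m$, where $m>0$ depends only on the data.}
If $\|v\|_{L^q(\Omega)}\ge D$, put $\theta:=D(2|\Omega|)^{-1/q}$. Then
\[
D^q\le\tfrac12D^q+L^q\,|\Omega\cap\{v>\theta\}|,
\]
and we can take $m=\frac12\theta^{p-1}(D/L)^q$.

Suppose instead that $v(x_0)\ge D$, so that $D\le L$. Take $\tau$ from Lemma \ref{lem:bump} with $r:=\frac13\dist(x_0,\partial\Omega)$, and set
\[
\psi:=L-(L-D/2)\,\tau .
\]
Then $D/2\le\psi\le L$ and $\fp\psi\ge-a_0L^{p-1}$. By Step 1, the set $A=\{v>\psi\}$ lies in $B(x_0,2r)$. It has positive measure, since $v>3D/4$ on a ball centered at $x_0$, while $\psi<3D/4$ on a subset of positive measure of that ball. Let $x\in A$ be given by Lemma \ref{lem:key} with $w_1=v$ and $w_2=\psi$. If $v(y)\le D/4$, then $y\notin A$ and $v(x)-v(y)\ge\psi(x)-\psi(y)+D/4$, so that
\[
G(x,y)\ge\gamma:=\min_{|t|\le L}\bigl(J(t+D/4)-J(t)\bigr)>0 .
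\]
Thus \eqref{eq:key} yields, for every $\rho>0$,
\[
|B(x,\rho)\cap\{v\le D/4\}|\le\frac{1+a_0L^{p-1}}{2\gamma}\,\rho^{N}.
\]
Since $N>n$, we can fix $\rho\in(0,r]$, depending only on the data, for which the right-hand side is at most $\frac12|B(0,\rho)|$. Then $v>D/4$ on at least half of $B(x,\rho)\subset\Omega$, and we can take $m=\frac12(D/4)^{p-1}|B(0,\rho)|$.

\smallskip
\emph{Step 3: $\epsilon u\le v$ in $\Omega$, where $\epsilon>0$ depends only on the data.}
Fix $\sigma\in(0,R)$ such that $B(y,\sigma)\subset\Omega$ for all $y\in K$. Then $|x-y|\le R-\sigma$ for $x\in\Omega$ and $y\in K$. With $\kappa:=\min\{R^{-N},(R-\sigma)^{-N}-R^{-N}\}>0$, it follows that
\begin{equation}\label{eq:kernel}
|x-y|^{-N}\ge k(y):=\kappa+R^{-N}1_K(y)\quad\text{for all }x,y\in\Omega .
\end{equation}

Let $0<\epsilon\le1/B$, and suppose that $\epsilon u>v$ somewhere in $\Omega$. For small $\eta>0$, the set $A=\{\epsilon u-\eta>v\}$ is non-empty. Because $\epsilon u\le v$ outside $\Omega$, it is open and $A\Subset\Omega$. Let $x\in A$ be given by Lemma \ref{lem:key} with
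\[
w_1=\epsilon u-\eta,\qquad w_2=v,\qquad a=\epsilon^{p-1},\qquad b=2R^{-N}\int_Kv^{p-1}\dd y .
\]
By Step 1, $v<\epsilon L$ on $A$, and $w_1(x)-w_1(y)\ge-\epsilon L$. So, for $y\in\Omega$,
\[
G(x,y)\ge H(y):=J(v(y)-\epsilon L)-(\epsilon L)^{p-1}\ge v^{p-1}(y)-\omega(\epsilon),
\]
where
\[
\omega(\epsilon):=(\epsilon L)^{p-1}+\max_{0\le t\le L}\bigl(J(t)-J(t-\epsilon L)\bigr).
\]
Now $G(x,\cdot)>0$ outside $A$, and $H<0$ on $A$. Hence \eqref{eq:key} and \eqref{eq:kernel} give
\[
\epsilon^{p-1}+b\ge2\int_\Omega H_+k\dd y\ge2\int_\Omega\bigl(v^{p-1}-\omega(\epsilon)\bigr)k\dd y .
\]
By Step 2, $2\int_\Omega v^{p-1}k\dd y\ge2\kappa m+b$. The term $b$ cancels, and we are left with
\[
2\kappa m\le\epsilon^{p-1}+2\omega(\epsilon)\int_\Omega k\dd y .
\]
This inequality involves only $\epsilon$ and the data. Its right-hand side tends to zero with $\epsilon$, by the continuity of $J$. Fix $\epsilon\in(0,1/B]$ for which it is false. Then $\epsilon u\le v$ in $\Omega$.

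\smallskip
Since $v\le Bu$ outside $\Omega$, Steps 2 and 3 also apply with $u$ and $v$ exchanged. The theorem follows with $C=1/\epsilon$.
\end{proof}

\section{Eigenvalue problem}\label{sec:eigen}

In this section $1<q\le p$. We first recall why only the first eigenvalue admits a non-negative eigenfunction. This is known, and the proof is included for completeness. It rests on the Picone inequality of Brasco and Franzina \cite[Prop.~4.2]{BF}, used as in \cite{FL}.

\begin{prop}\label{prop:positive}
If $(\lambda,u)$ solves \eqref{eq:eigen} and $u\ge0$, then $\lambda=\Lambda_{p,q}$.
\end{prop}

\begin{proof}
Let $Z:=\{u=0\}$ and $0\le\varphi\in C_0^\infty(\Omega)$. The test functions $\phi_j:=(\varphi-ju)_+$ converge pointwise to $\varphi1_Z$ as $j\to\infty$, and $\E(u,\phi_j)\ge0$. Moreover,
\[
J(u(x)-u(y))(\phi_j(x)-\phi_j(y))\le|u(x)-u(y)|^{p-1}|\varphi(x)-\varphi(y)|,
\]
and the right-hand side is integrable against $|x-y|^{-N}$. By Fatou's lemma,
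\[
0\le\limsup_{j\to\infty}\E(u,\phi_j)\le-2\int_Z\varphi(x)\int_{\R^n}\frac{u^{p-1}(y)}{|x-y|^N}\dd y\dd x .
\]
As $\varphi$ is arbitrary and $u\not\equiv0$, we conclude that $u>0$ a.e.\ in $\Omega$.

The function $(\xi,a)\mapsto|\xi|^qa^{1-q}$ on $\R\times(0,\infty)$ is convex and homogeneous of degree one, hence subadditive. For $a>b>0$, and then by symmetry for all $a,b>0$, this gives
\[
J(a-b)\bigl(|\xi|^qa^{1-q}-|\zeta|^qb^{1-q}\bigr)\le|\xi-\zeta|^q|a-b|^{p-q}.
\]
Now let $\varphi\in C_0^\infty(\Omega)$ have $\|\varphi\|_{L^q(\Omega)}=1$, and test \eqref{eq:eigen} with $|\varphi|^q(u+\epsilon)^{1-q}$, where $\epsilon>0$. By the last display and H\"older's inequality,
\[
\lambda\int_\Omega\Bigl(\frac u{u+\epsilon}\Bigr)^{q-1}|\varphi|^q\dd x\le[\varphi]^q[u]^{p-q}=[\varphi]^q\lambda^{1-q/p}.
\]
Letting $\epsilon\to0$, we find $\lambda\le[\varphi]^p$. Hence $\lambda\le\Lambda_{p,q}$, and the reverse inequality always holds.
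\end{proof}

It remains to see that eigenfunctions with eigenvalue close to $\Lambda_{p,q}$ do not change sign. As in Lemma \ref{lem:key}, this comes from the interaction between the set where the test function is positive and its complement.

\begin{proof}[Proof of Theorem \ref{thm:isolation}]
Suppose that such a sequence exists. Since $[u_i]^p=\lambda_i$, a subsequence converges to some $u$, weakly in $\Vz$ and strongly in $L^p(\Omega)$. Then $\|u\|_{L^q(\Omega)}=1$ and
\[
\Lambda_{p,q}\le[\,|u|\,]^p\le[u]^p\le\Lambda_{p,q}.
\]
The middle inequality would be strict if $u$ changed sign. Replacing $u_i$ by $-u_i$ if necessary, we may therefore assume that $u\ge0$. Then $h_i:=(u_i)_-\to0$ in $L^q(\Omega)$, and there is $c>0$ such that $2R^{-N}\int_\Omega(u_i)_+^{p-1}\dd y\ge c$ for all large $i$.

For all $a,b\in\R$,
\[
2J(b-a)(a_--b_-)\ge|a_--b_-|^p+a_-b_+^{p-1}+b_-a_+^{p-1}.
\]
This is clear if $ab\ge0$. If $a<0<b$, the left-hand side is $2(a_-+b_+)^{p-1}a_-\ge a_-^p+a_-b_+^{p-1}$, and the remaining case is symmetric. Test \eqref{eq:eigen} with $-2h_i$, and use this inequality with $a=u_i(x)$ and $b=u_i(y)$. For large $i$ we obtain
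\begin{equation}\label{eq:negative}
[h_i]^p+c\int_\Omega h_i\dd x\le2\lambda_i\int_\Omega h_i^q\dd x .
\end{equation}
In particular, $[h_i]\to0$. Let $\ell>p$ be as in \eqref{eq:sobolev}. Since $1<q<\ell$, there is $C_1$, independent of $i$, such that $2\lambda_it^q\le ct+C_1t^\ell$ for all $t\ge0$. Inserting this in \eqref{eq:negative} and cancelling the linear terms, we get
\[
[h_i]^p\le C_1\int_\Omega h_i^\ell\dd x\le C_2[h_i]^\ell .
\]
As $\ell>p$ and $[h_i]\to0$, this forces $h_i=0$ for large $i$. Then $u_i\ge0$, and Proposition \ref{prop:positive} gives $\lambda_i=\Lambda_{p,q}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Ataei, \emph{Boundary behavior of solutions to fractional $p$-Laplacian equation}, Adv. Calc. Var. \textbf{18} (2025), 255--273. Statement numbers refer to arXiv:2304.03624.

\bibitem{AT} A. Ataei and A. Tavakoli, \emph{A comparison method for the fractional Laplacian and applications}, arXiv:2302.06262.

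\bibitem{B} K. Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. \textbf{123} (1997), 43--80.

\bibitem{BF} L. Brasco and G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem{BP} L. Brasco and E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. \textbf{9} (2016), 323--355.

\bibitem{CCV} L. Caffarelli, C. H. Chan, and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{C} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017), 4762--4837.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

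\bibitem{FL} G. Franzina and D. Licheri, \emph{A non-local semilinear eigenvalue problem}, arXiv:2207.06274.

\bibitem{GS} A. Greco and R. Servadei, \emph{Hopf's lemma and constrained radial symmetry for the fractional Laplacian}, Math. Res. Lett. \textbf{23} (2016), 863--885.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, and M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. \textbf{32} (2016), 1353--1392.

\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, and E. Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. \textbf{132} (2019), 1--26.

\bibitem{LL} E. Lindgren and P. Lindqvist, \emph{Fractional eigenvalues}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 795--826.

\bibitem{N} K. Nystr\"om, \emph{Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains}, arXiv:2610.21689.

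\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331.

\bibitem{S} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\end{thebibliography}

\end{document}
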